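\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\clA}{\mathcal{A}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\rch}{\rightsquigarrow}
\DeclareMathOperator{\Log}{Log}

\title{A one-step filtration of pretransitive\\ Kripke frames of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudinov and Shapirovsky proved that the logics of $m$-transitive frames of
bounded height, and of frames of bounded height with $R^n\subseteq R^m$,
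$n>m$, have the finite model property and are decidable. We give a short proof
of their theorem, including its bound on the size of filtrations. The
filtration is a single quotient, which classifies points by what they can
reach, with path lengths counted modulo $n-m$. Applying the construction from
both ends of a frame halves the height of the tower of exponentials in the
bound.
\end{abstract}

\section{Introduction and main results}

Modal formulas describe properties of binary relations. A common way to decide
the logic of a class of relations is to replace each of its models by a finite
quotient. It is easy to preserve the truth of a given formula in a quotient.
The difficulty is to stay inside the class.

\paragraph{Finite model property and decidability.}
A frame $(W,R)$ is an \emph{$(m,n)$-frame} if $R^n\subseteq R^m$. It is
\emph{$m$-transitive} if the reflexive transitive closure $R^*$ equals
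$\bigcup_{i\le m}R^i$. Gabbay \cite{Gab72} established the finite model
property for the logics of $(1,n)$-frames. For $n>m\ge2$, the corresponding
question for either kind of frame is a long-standing problem; see
\cite[Problem 11.2]{CZ97} and the recent accounts in \cite{Dvo24,KS24}.

More is known when the height of the preorder $R^*$ is bounded. Write
$\clF(m,n,h)$ and $\clG(m,h)$ for the classes of $(m,n)$-frames and of
$m$-transitive frames of height at most $h$, and put
\[
\clF_*(m,n)=\bigcup_h\clF(m,n,h),\qquad \clG_*(m)=\bigcup_h\clG(m,h).
\]
Height $1$ was treated in \cite{Jan94,KS11}. Kudinov and Shapirovsky
\cite[Theorems 2, 5 and 6]{KS17} proved that, for all $n>m\ge1$ and $h\ge1$,
these four classes admit minimal filtrations, so that their logics have the
finite model property. For $\clF(m,n,h)$ and $\clG(m,h)$ they bounded the size
of the filtration by a tower of $h$ exponentials topped by a polynomial, and
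showed that the logics are decidable.

Their proof uses \emph{tuned} (or \emph{proper}) partitions, which go back to
\cite{Seg73}. In such a partition, if one point of a class $U$ has a successor
in a class $V$, then every point of $U$ has one. Finite tuned refinements need
not exist in the frames in question. For example, let $iRj$ mean $i\ne j+1$ on
$\{0,1,2,\dots\}$. Then $R^2$ is universal, but a tuned partition with the
class $\{0\}$ consists of singletons. Accordingly, \cite{KS17} takes two
quotients. The first makes the clusters finite; for $(m,n)$-frames it rests on
an analysis of the groups of loop lengths and the periods of clusters. The
second is a tuned partition of the result, built from isomorphism types of
expanded clusters.

\paragraph{Main results.}
We show that one quotient is enough, because tunedness is more than the problem
requires. It suffices to lift each arrow of the quotient to a \emph{path} of
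length $1+jk$ for some $j\ge0$, where $k=n-m$. The inclusion
$R^n\subseteq R^m$ then removes the extra length. Theorem~\ref{thm:part} gives
such a partition of any frame of finite height, whatever its clusters are.
Theorem~\ref{thm:main}, the result of Kudinov and Shapirovsky with its size
bound, follows in a few lines, from the same partition for both kinds of
frames. We never shrink or classify clusters, and we need neither their periods
nor the modal definability of the classes.

As a by-product, Theorem~\ref{thm:half} lowers the tower from $h$ to
$\lceil h/2\rceil$ exponentials. For $h\ge8$ this rules out the
$(h-1)$-EXPTIME-hardness suggested in \cite[Section 6]{KS17}.

Several ingredients are borrowed. Recursion on depth is the method behind
Segerberg's theorem on transitive logics of finite height \cite{Seg71}, and is
used in \cite{KS17}. From \cite{KS17} we also take the counting of lengths
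modulo $n-m$ and the device of repeating a loop to invert a residue. The
relation $\bigcup_j R^{1+jk}$ is the closure used in \cite{Gab72}, and our
partition is tuned for this closure rather than for $R$. The existence of such
a finite partition, apart from our bound, can also be deduced from the local
tabularity results of Shapirovsky and Shehtman \cite{SS16}. What we believe to
be new is the use of this partition to filter $R$ itself, its direct
description, and Theorem~\ref{thm:half}. The only earlier result needed for
Theorem~\ref{thm:main} is the standard filtration lemma.

\medskip
Section~\ref{sec:prel} fixes the notation. Sections~\ref{sec:part} and
\ref{sec:filtr} contain the whole proof. Section~\ref{sec:cor} gives some
consequences and complements.

\section{Preliminaries}\label{sec:prel}

\subsection{Language and semantics}

Formulas are built from variables by Boolean connectives and $\Di$. A
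\emph{frame} is a pair $F=(W,R)$ with $W\ne\varnothing$ and
$R\subseteq W\times W$. A \emph{model} on $F$ assigns a subset of $W$ to each
variable, and $\Di\vf$ is true at $x$ when $\vf$ is true at some $y$ with
$xRy$. The \emph{logic} $\Log\clC$ of a class $\clC$ of frames consists of the
formulas true at all points of all models on these frames. A logic has the
\emph{finite model property} if it is the logic of a class of finite frames.
We write $l(\vf)$ for the number of subformulas of $\vf$.

\subsection{Partitions and filtrations}

For a partition $\clB$ of $W$, the \emph{minimal filtration} of $F$ is the
frame $F_\clB=(\clB,R_\clB)$, where $U\,R_\clB\,V$ means that $xRy$ for some
$x\in U$, $y\in V$. Paths project to paths of the same length:
\begin{equation}\label{eq:proj}
x\in U,\quad y\in V,\quad xR^\ell y\quad\Longrightarrow\quad
U\,(R_\clB)^\ell\,V.
\end{equation}

\begin{definition}
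A class $\clC$ \emph{admits minimal filtrations} if every finite partition
$\clA$ of a frame $F\in\clC$ has a finite refinement $\clB$ with
$F_\clB\in\clC$. The filtrations are \emph{$f$-bounded} if $\clB$ can always be
chosen with $|\clB|\le f(|\clA|)$.
\end{definition}

\begin{proposition}\label{prop:fmp}
If $\clC$ admits minimal filtrations, then $\Log\clC$ has the finite model
property. If they are $f$-bounded and $f$ is increasing, then each formula
$\vf$ satisfiable in $\clC$ is satisfiable in a frame of $\clC$ with at most
$f(2^{l(\vf)})$ points.
\end{proposition}

\begin{proof}
Take a model on $F\in\clC$ in which $\vf$ is true somewhere. Let $\clA$ group
its points by the subformulas of $\vf$ true at them, so
$|\clA|\le2^{l(\vf)}$. The filtration lemma \cite[Section 5.3]{CZ97} states
that $\vf$ is satisfiable in $F_\clB$ for every refinement $\clB$ of $\clA$.
\end{proof}

\subsection{Frames of finite height}

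The \emph{cluster} of $x$ is $C(x)=\{y\mid xR^*y\text{ and }yR^*x\}$. The
relation $R^*$ partially orders the clusters. The \emph{height} of $F$ is the
supremum of the sizes of finite chains of clusters. In a frame of finite
height, the \emph{depth} of $x$ is the largest size of a chain whose least
element is $C(x)$. Thus, if $xR^*y$ and $y\notin C(x)$, then $y$ has smaller
depth than $x$.

Put $\exp_2^0(t)=t$ and $\exp_2^{i+1}(t)=2^{\exp_2^i(t)}$.

\section{Partitions of frames of finite height}\label{sec:part}

\begin{theorem}\label{thm:part}
Let $F=(W,R)$ be a frame of height at most $h$, and let $k\ge1$. Every finite
partition $\clA$ of $W$ has a refinement $\clB$ such that:
\begin{enumerate}
\item[\rm(i)] if $U\,(R_\clB)^\ell\,V$, then for each $x\in U$ there are
$y\in V$ and $j\ge0$ with $xR^{\ell+jk}y$;
\item[\rm(ii)] $F_\clB$ has height at most $h$;
\item[\rm(iii)] $|\clB|\le\exp_2^h\bigl(2(k+1)|\clA|\bigr)$.
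\end{enumerate}
\end{theorem}

\begin{proof}
Let $c(x)$ be the class of $\clA$ containing $x$. For $r\in\ZZ_k$, write
$x\rch_r z$ if $xR^\ell z$ for some $\ell\ge1$ with $\ell\equiv r\pmod k$.
By recursion on depth, define the \emph{type} of $x$ as
$\tau(x)=(c(x),I(x),O(x))$, where
\begin{align*}
I(x)&=\{(r,c(z))\mid x\rch_r z,\ z\in C(x)\},\\
O(x)&=\{(r,\tau(z))\mid x\rch_r z,\ z\notin C(x)\}.
\end{align*}
Let $\clB$ be the partition of $W$ by types. It refines $\clA$.

\begin{lemma}\label{lem:shift}
If $x\rch_1y$ and $y\in C(x)$, then $I(y)$ and $O(y)$ are obtained from $I(x)$
and $O(x)$ by subtracting $1$ from the first entry of every pair.
\end{lemma}

\begin{proof}
Since $C(y)=C(x)$, it suffices to show that $y\rch_r z$ if and only if
$x\rch_{r+1}z$. From left to right, concatenate paths. For the converse, let
$xR^py$ with $p\equiv1\pmod k$, and let $yR^qx$. Go from $y$ to $x$, and then
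$k-1$ times round the loop through $y$. This path has length
$k(p+q)-p\equiv-1\pmod k$. Prefixing it to a path witnessing $x\rch_{r+1}z$
gives $y\rch_r z$.
\end{proof}

(i) Suppose that $xRy$ and $\tau(x')=\tau(x)$. We claim that $x'\rch_1y'$ for
some $y'$ with $\tau(y')=\tau(y)$. If $y\notin C(x)$, this holds because
$(1,\tau(y))\in O(x)=O(x')$. If $y\in C(x)$, then $(1,c(y))\in I(x)=I(x')$, so
$x'\rch_1y'$ for some $y'\in C(x')$ with $c(y')=c(y)$. Lemma~\ref{lem:shift},
applied to $x,y$ and to $x',y'$, gives $I(y')=I(y)$ and $O(y')=O(y)$. This
proves the claim, which is (i) for $\ell=1$. The general case follows by
lifting the arrows one after another.

(ii) Let $U_1,\dots,U_g$ lie in distinct clusters of $F_\clB$, with
$U_i\,(R_\clB)^*\,U_{i+1}$. By (i) we can successively choose $x_i\in U_i$ with
$x_iR^*x_{i+1}$. By \eqref{eq:proj} these points lie in distinct clusters of
$F$. Hence $g\le h$.

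(iii) Put $a=|\clA|$, and let $t_d$ be the number of types of points of depth
at most $d$. Then $t_0=0$, and the definition of a type gives
\[
t_{d+1}\le a\cdot2^{ka}\cdot2^{kt_d}.
\]
Put $u_d=2(k+1)(a+t_d)$. Since $2i\le2^i$ for positive integers $i$,
\[
u_{d+1}\le2(k+1)\cdot2a\cdot2^{k(a+t_d)}
\le2^{(k+1)+a+k(a+t_d)}\le2^{u_d}.
\]
Therefore $|\clB|=t_h\le u_h\le\exp_2^h(u_0)$.
\end{proof}

\section{Filtrations in the classes $\clF(m,n,h)$ and $\clG(m,h)$}
\label{sec:filtr}

\begin{theorem}[Kudinov and Shapirovsky]\label{thm:main}
Let $n>m\ge1$ and $h\ge1$. The classes
\[
\clF(m,n,h),\quad\clF_*(m,n),\quad\clG(m,h),\quad\clG_*(m)
\]
admit minimal filtrations, and their logics have the finite model property.
For $\clF(m,n,h)$ and $\clG(m,h)$ the logics are decidable, and the filtrations
are $f$-bounded with
\[
f(a)=\exp_2^h\bigl(2(k+1)a\bigr),
\]
where $k=n-m$ for the first class and $k=1$ for the second.
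\end{theorem}

\begin{proof}
Let $\clA$ be a finite partition of a frame $F$ in $\clF(m,n,h)$ or
$\clG(m,h)$. Take $\clB$ from Theorem~\ref{thm:part}. Then $F_\clB$ has the
required size and height, and
\begin{equation}\label{eq:lift}
U\,(R_\clB)^\ell\,V\quad\Longrightarrow\quad
xR^{\ell+jk}y\ \text{ for some }x\in U,\ y\in V,\ j\ge0.
\end{equation}

Suppose that $F$ is an $(m,n)$-frame and $U\,(R_\clB)^n\,V$. By
\eqref{eq:lift}, $xR^{n+jk}y$ for some $x\in U$, $y\in V$. The inclusion
$R^n\subseteq R^m$ shortens any path of length at least $n$ by $k$, so
\[
R^{n+jk}\subseteq\dots\subseteq R^{n+k}\subseteq R^n\subseteq R^m.
\]
Thus $xR^my$, and $U\,(R_\clB)^m\,V$ by \eqref{eq:proj}.

Suppose that $F$ is $m$-transitive and $U\,(R_\clB)^*\,V$. By \eqref{eq:lift},
$xR^*y$ for some $x\in U$, $y\in V$. Thus $xR^iy$ for some $i\le m$, and
$U\,(R_\clB)^i\,V$ by \eqref{eq:proj}.

So $\clF(m,n,h)$ and $\clG(m,h)$ admit $f$-bounded minimal filtrations. Their
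unions $\clF_*(m,n)$ and $\clG_*(m)$ therefore admit minimal filtrations, and
Proposition~\ref{prop:fmp} gives the finite model property. For fixed $h$ it
also gives a computable bound on the size of a model. Membership of a finite
frame in either class is decidable, so satisfiability can be decided by
exhaustive search.
\end{proof}

\section{Some corollaries}\label{sec:cor}

Theorem~\ref{thm:part} lifts a path from any prescribed starting point, whereas
\eqref{eq:lift} asks for just one lift. We can use this freedom by starting in
the middle of the path.

\begin{theorem}\label{thm:half}
In Theorem~\ref{thm:main} one can take
$f(a)=2\exp_2^{\lceil h/2\rceil}\bigl(2(k+1)a\bigr)$.
\end{theorem}

\begin{proof}
It suffices to find a refinement $\clB$ of this size such that \eqref{eq:lift}
holds and $F_\clB$ has height at most $h$. Put $g=\lceil h/2\rceil$. Let $W_1$
consist of the points of depth at most $g$, and let $W_2=W\setminus W_1$. If
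$W_2$ is empty, apply Theorem~\ref{thm:part} with $g$ in place of $h$.

Otherwise, note that no arrow leads from $W_1$ to $W_2$. The restrictions
$F_1,F_2$ of $F$ to these sets have heights at most $g$ and $h-g\le g$. Apply
Theorem~\ref{thm:part} to $F_1$, and to $F_2$ \emph{with its relation
reversed}, starting from the partitions induced by $\clA$. Reversal preserves
height and commutes with minimal filtration. Let $\clB_1,\clB_2$ be the
resulting partitions, and put $\clB=\clB_1\cup\clB_2$. No arrow of $F_\clB$
leads from $\clB_1$ to $\clB_2$, so its height is at most $g+(h-g)=h$.

A path of $F_\clB$ that stays in one $\clB_i$ has a lift by
Theorem~\ref{thm:part}(i). Any other path has exactly one step from $\clB_2$ to
$\clB_1$. Choose an arrow $xRy$ witnessing this step. Lift the later part of
the path forwards from $y$, and the earlier part backwards from $x$. Each lift
adds a nonnegative multiple of $k$ to the length, which proves \eqref{eq:lift}.
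\end{proof}

Let $i$-EXPTIME be the class of problems solvable in deterministic time
$\exp_2^i(p)$, with $p$ polynomial in the length of the input.

\begin{corollary}
For fixed $n>m\ge1$ and $h\ge1$, the logics of $\clF(m,n,h)$ and $\clG(m,h)$
belong to $(\lceil h/2\rceil+2)$-{\rm EXPTIME}. If $h\ge8$, they are not
$(h-1)$-{\rm EXPTIME}-hard under polynomial-time reductions.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:half} and Proposition~\ref{prop:fmp}, it is enough to
search the models with at most $\exp_2^{\lceil h/2\rceil+1}(l(\vf)+O(1))$
points. The search costs one more exponential. For $h\ge8$ we have
$\lceil h/2\rceil+2<h-1$, and the time hierarchy theorem applies.
\end{proof}

\begin{question}
For fixed $n>m\ge2$, is there an $i$ such that the logics of $\clF(m,n,h)$ and
$\clG(m,h)$ belong to $i$-{\rm EXPTIME} for all $h$?
\end{question}

We have not used the theorem on tuned partitions \cite[Theorem 1]{KS17} that
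underlies the original proof. Since it is of independent interest, we note that
it too can be written as a recursion on types. The argument is essentially the
one in \cite{KS17}, with numbered clusters in place of isomorphism types.

\begin{proposition}
If $F$ has height at most $h$ and its clusters have at most $N$ points, then
every partition of $F$ into $a$ classes has a tuned refinement with at most
$\exp_2^h\bigl((N+2)(\log_2a+N)\bigr)$ classes.
\end{proposition}

\begin{proof}
Let $c(x)$ be the class of $x$. List each cluster $C$ as $y_1,\dots,y_N$,
allowing repetitions, and let $\nu(x)$ be the first position of $x$ in its
list. By recursion on depth, let $\sigma(x)$ consist of $\nu(x)$ and the table
of $C=C(x)$, whose $i$th row is
\[
\bigl(c(y_i),\ \{\nu(z)\mid y_iRz,\ z\in C\},\
\{\sigma(z)\mid y_iRz,\ z\notin C\}\bigr).
\]
Row $\nu(x)$, together with the table, determines $c(x)$ and
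$\{\sigma(z)\mid xRz\}$. So the partition by values of $\sigma$ is a tuned
refinement.

Let $t_d$ count the values of $\sigma$ at depth at most $d$. Then $t_0=0$ and
$t_{d+1}\le2^{b+Nt_d}$, where $b=\log_2N+N(\log_2a+N)\ge1$. Put
$v_d=b+N+Nt_d$. Since $b+N\le N2^b$, we get
$v_{d+1}\le2N\cdot2^{b+Nt_d}\le2^{v_d}$. Hence $t_h\le\exp_2^h(v_0)$, and
$v_0\le(N+2)(\log_2a+N)$.
\end{proof}

\end{document}
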